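\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{specialthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\check{H}^1}

\begin{document}
\title{The cohomology groups of mixed substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which groups arise as the first \v{C}ech cohomology of the tiling space of a primitive mixed substitution system on $d$ letters. They are the non-zero subgroups of $\Q^{d-1}\oplus\Z^{(d-1)^2}$ and of $\Z[1/N]^d\oplus\Z^{(d-1)^2}$, $N\geq1$. For given $d$ and $N$, one finite family of substitutions exhibits all of the non-cyclic groups on this list. The tilings can be taken to be linearly repetitive; when $d=2$ this last assertion relies on Zaremba's conjecture for primes. We also give an explicit pair of substitutions on $r+1$ letters which exhibits every non-cyclic torsion-free abelian group of rank $r$. Neither the number of letters nor the number of substitutions can be lowered.
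\end{abstract}

\section*{Introduction}

A \emph{mixed substitution system} $(F,s)$ consists of a finite family $F$ of substitutions on a common alphabet and a sequence $s$ which prescribes the order in which they are applied. The cohomology of the resulting tiling space $\Omega_{F,s}$ was studied by G\"ahler and Maloney \cite{GM}. They found that it depends on $s$ as well as on $F$, and that for a recognisable system on $d$ letters the rank of $\Hc(\Omega_{F,s})$ is at most $d^2-d+1$, a bound which is attained.

Rust \cite{Rust} extended the complexes of Barge and Diamond \cite{BD} to this setting. Using a theorem of Goodearl and Rushing \cite{GR}, he then proved that three substitutions on two letters give rise to uncountably many non-isomorphic groups $\Hc(\Omega_{F,s})$. All of his groups are subgroups of $\Z[1/3]^2\oplus\Z$, and it is natural to ask for the full list.

When neither the alphabet nor the supply of substitutions is restricted, the answer comes from the theory of dimension groups. A countable non-cyclic torsion-free abelian group embeds densely in $\mathbb{R}$, and so underlies a simple dimension group. By \cite{HPS} and \cite{Sugisaki} it is then the first cohomology of the suspension of a minimal subshift, whose complexity can be made barely superlinear \cite{CD}. Realisations of dimension groups of finite rank by matrices of size one more than the rank appear in work of Handelman \cite{Handelman}. These constructions allow infinitely many different matrices, and they do not say what happens for a finite family on a given alphabet. Our main theorem settles this question.

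\begin{specialthm}\label{Main}
Let $d\geq2$. An abelian group $H$ is isomorphic to $\Hc(\Omega_{F,s})$ for some primitive mixed substitution system $(F,s)$ on $d$ letters if and only if $H\neq0$ and, for some $N\geq1$, $H$ embeds in one of the groups
\begin{equation}\label{list}
\Q^{d-1}\oplus\Z^{(d-1)^2},\qquad \Z[1/N]^d\oplus\Z^{(d-1)^2}.
\end{equation}
\end{specialthm}

Neither recognisability nor aperiodicity is assumed. On two letters the list consists of the groups $G$ and $G\oplus\Z$, where $G$ is a non-zero subgroup of $\Q$ or of some $\Z[1/N]^2$. In general the theorem gives the least number of letters needed for any torsion-free group of finite rank (Corollary \ref{letters}).

The family $F$ hardly needs to depend on the group, and the tilings can be made very regular. In the smallest case the second claim uses Zaremba's conjecture for prime denominators, which is the following statement.
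\begin{quote}
(Z) There is a constant $M$ such that every prime is the denominator of a reduced fraction in $(0,1)$ whose partial quotients are at most $M$.
\end{quote}
A proof of (Z) is given in a recent preprint of Shkredov \cite[Corollary 1]{Shkredov}; see also Zhang \cite{Zhang}. We keep (Z) visible as a hypothesis. Only the last sentence of the next theorem depends on it.

\begin{specialthm}\label{Universal}
Let $d\geq2$ and $N\geq1$. There is a finite family $F$ of substitutions on $d$ letters such that every non-cyclic subgroup of either group in \eqref{list} is isomorphic to $\Hc(\Omega_{F,s})$ for some $s$ with $(F,s)$ primitive and recognisable. If $d\geq3$, the systems $(F,s)$ can be taken to be strongly primitive and linearly repetitive. Given \textup{(Z)}, this is also true for $d=2$.
\end{specialthm}

If linear repetitivity is not required, a very small family is enough for all groups of a given rank.

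\begin{specialthm}\label{Pair}
For every $r\geq1$ there is a family $F$ of two substitutions on $r+1$ letters such that every non-cyclic torsion-free abelian group of rank $r$ is isomorphic to $\Hc(\Omega_{F,s})$ for some $s$ with $(F,s)$ primitive and recognisable.
\end{specialthm}

One substitution gives only one tiling space, and by Theorem \ref{Main} the group $\Q^r$ needs $r+1$ letters. So both numbers are optimal.

Finitely many non-singular matrices can only create divisibility by finitely many primes. The main point of the proofs is that one spare letter removes this restriction. A singular matrix can read off a determinant which has been built up, digit by digit, by the matrices preceding it.

In Section \ref{Section:Background} we carry out this construction for matrices. In Section \ref{Section:Mixed} we recall the definitions and turn matrices into substitutions. In Section \ref{Section:Cohomology} we use Barge--Diamond complexes to prove that the condition in Theorem \ref{Main} is necessary. In Section \ref{Section:Realisation} we complete the proofs of the three theorems.

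\section{Background}\label{Section:Background}

\subsection{Direct Limits of Positive Matrices}

Matrices have integer entries and act on columns unless otherwise stated. A matrix is \emph{positive} if all of its entries are. We write $t_{ij}$ for the elementary matrix $I+E_{ij}$, $i\neq j$. We will often use that a direct limit is unchanged when consecutive maps are composed or when a map is factorised.

\begin{lem}\label{chain}
Let $G$ be a non-cyclic torsion-free abelian group of finite rank $r$, with a free subgroup $\Lambda_0$ of rank $r$. Let $\mathcal U\subset GL_r(\Z)$, with $\mathcal U$ non-empty if $r\geq2$. Suppose that for each prime $p$ for which $G/\Lambda_0$ has $p$-torsion, the group generated by $\mathcal U$ is transitive on the lines of $\mathbb F_p^r$, and an $r\times r$ matrix $D_p$ with $|\det D_p|=p$ is given. Then $G$ is the direct limit of a sequence of matrices taken from $\mathcal U$ and the $D_p$. Any prescribed finite word in $\mathcal U$ can be made to occur infinitely often in this sequence.
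\end{lem}

\begin{proof}
As $G/\Lambda_0$ is a countable torsion group, $G$ is the union of a finite or infinite chain $\Lambda_0\subset\Lambda_1\subset\cdots$ in which each index is one of the primes in question. Suppose we have an isomorphism $\iota\colon\Z^r\to\Lambda_n$, and let $p=[\Lambda_{n+1}:\Lambda_n]$. Extending $\iota$ to $\Q^r$, we can write
$$\iota^{-1}\Lambda_{n+1}=\Z^r+\Z\tfrac{v}{p},\qquad D_p^{-1}\Z^r=\Z^r+\Z\tfrac{w}{p}$$
with $v,w\in\Z^r$ non-zero modulo $p$. A subsemigroup of a finite group is a subgroup. Hence some product $W$ of elements of $\mathcal U$, possibly empty, takes the line of $v$ to the line of $w$ modulo $p$. Then $\iota'=\iota(D_pW)^{-1}$ is an isomorphism $\Z^r\to\Lambda_{n+1}$, and $\iota'D_pW=\iota$. So $D_pW$ represents the inclusion $\Lambda_n\subset\Lambda_{n+1}$.

Inserting a word in $\mathcal U$ between two such steps only changes the isomorphism $\iota$ with which the next step begins. If the chain is finite then $G\cong\Z^r$ with $r\geq2$, and we continue with elements of $\mathcal U$ alone.
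\end{proof}

It is convenient to allow rectangular matrices for the time being.

\begin{definition}
A \emph{kit of width $d$} is a finite set of positive matrices, each with at most $d$ rows and at most $d$ columns, and none of size $1\times1$. A kit \emph{produces} a matrix if that matrix is a product of its members. It \emph{produces} a group if that group is the direct limit of a composable sequence of its members.
\end{definition}

\begin{lem}\label{pad}
Given a kit of width $d$ and an integer $L\geq1$, there is a kit of $d\times d$ matrices, with all entries at least $L$, which produces every group produced by the first.
\end{lem}

\begin{proof}
No two consecutive groups in a composable sequence both have rank one. So each entry of a product of $2k+1$ consecutive matrices is at least $2^k$. Composing in blocks of a fixed length, we may assume that all entries are at least $dL$.

Let $R_n\colon\Z^n\to\Z^d$ be the map which repeats the last coordinate. Given an $n'\times n$ member $T$ of the kit, split its last column into a sum of $d-n+1$ columns with entries at least $L$. This gives an $n'\times d$ matrix $\hat T$ with $\hat TR_n=T$. Replacing each $T=\hat TR_n$ by the $d\times d$ matrix $R_{n'}\hat T$ does not change any direct limit.
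\end{proof}

\subsection{Producing Prime Determinants}

The next proof uses digit expansions in a Pisot base, in the manner of $\beta$-expansions.

\begin{lem}\label{pisot}
For $r\geq2$ there is a kit of width $r+1$ which produces, for every prime $p$, an $r\times r$ matrix of determinant $\pm p$.
\end{lem}

\begin{proof}
Let $A_0$ be the matrix of the map $(z_1,\ldots,z_r)\mapsto(z_2,\ldots,z_r,z_1+3z_r)$. It is primitive and unimodular, with characteristic polynomial $t^r-3t^{r-1}-1$. Its Perron eigenvalue $\theta$ exceeds $3$, and by Rouch\'e's theorem the other eigenvalues lie in the open unit disc. Its right Perron eigenvector is $x=(\theta^{1-r},\ldots,\theta^{-1},1)^T$. Let $e_1,\ldots,e_r$ be the standard row vectors, and let
$$Y=\{\text{rows } y\in\Z^r : \tfrac13\leq yx\leq\tfrac23\}.$$
Since $e_{r-1}x=1/\theta<1/3$, any integer row $y$ can be moved into $Y$ by adding $je_{r-1}$ for some integer $j$ with $|j|\leq\theta(|yx|+1)$. In particular, every prime is the last coordinate of an element of $Y$.

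\emph{Step 1: the digits.} Let $A=A_0^k$, where $k$ is large and fixed, and let $a$ be the last row of $A$, so that $ax=\theta^k$. Call an integer row $c$ a \emph{digit} if $1\leq c_i\leq a_i-2$ for all $i$. We claim that for each $y\in Y$ there is a digit $c$ with $yA-c\in Y$.

Put $t=yx$, and let $c^0$ be obtained by rounding down the entries of $ta$. Then $(yA-c^0)x=(ta-c^0)x$ lies in $[0,r)$. So $yA-c\in Y$ for some $c=c^0+je_{r-1}$ with $|j|\leq\theta(r+1)$. We have $\frac13\leq t\leq\frac23$, and the entries of $a$ tend to infinity with $k$. Hence $c$ is a digit provided that $k$ is large, independently of $y$.

Starting from $y_0\in Y$, we obtain a sequence $y_{n+1}=y_nA-c_n$ in $Y$, where the $c_n$ are digits. The component of $y_n$ along the left Perron eigenvector is bounded, because $y_n\in Y$. On the complementary invariant hyperplane $\{\xi:\xi x=0\}$, right multiplication by $A$ has spectral radius less than one. As there are finitely many digits, $\limsup|y_n|$ is bounded independently of $y_0$. So there is a finite set $Y_0\subset Y$ which every such sequence visits at some time $n\geq1$.

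\emph{Step 2: the matrices.} For $y\in Y$, let $P(y)$ be the $(r+1)\times r$ matrix with rows
$$e_1,\ \ldots,\ e_{r-1},\ y,\ e_r-y.$$
For a row $b=(b_1,\ldots,b_r)$ put $b^+=(b_1,\ldots,b_r,b_r)$, so that $b^+P(y)=b$. For a digit $c$, let $Q_c$ be the square matrix of size $r+1$ with rows
$$(e_1A)^+,\ \ldots,\ (e_{r-1}A)^+,\quad c^++(0,\ldots,0,1,0),\quad (a-c-e_r)^++(0,\ldots,0,0,1).$$
This matrix is positive. If $y'=yA-c$, the last two rows of $Q_cP(y')$ are $c+y'=yA$ and $a-c-y'=(e_r-y)A$. Therefore
\begin{equation}\label{digit}
Q_cP(y')=P(y)A.
\end{equation}
The vector $P(y)x$ is positive for every $y\in Y$. By the Perron--Frobenius theorem we can then fix $h$ such that $P(y)A^h$ is positive for all $y\in Y_0$. Let $U$ be the $r\times(r+1)$ matrix which forgets the last coordinate. Our kit consists of the matrices $Q_c$ and $UQ_c$ for digits $c$, and the matrices $P(y)A^h$ for $y\in Y_0$.

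Given $p$, choose $y_0\in Y$ with last coordinate $p$, and $n\geq1$ with $y_n\in Y_0$. By \eqref{digit},
$$(UQ_{c_0})\,Q_{c_1}\cdots Q_{c_{n-1}}\,\bigl(P(y_n)A^h\bigr)=UP(y_0)A^{n+h}.$$
As $\det UP(y_0)=p$ and $A$ is unimodular, this product has determinant $\pm p$.
\end{proof}

\begin{lem}\label{rankone}
There is a kit of width $3$ which produces the $1\times1$ matrix $(p)$ for every prime $p$. Given \textup{(Z)}, there is such a kit of width $2$.
\end{lem}

\begin{proof}
Since $p=(1,1)(1,p-1)^T$, finitely many primes can be ignored.

Put $v(n)=(n,n+1,n+2)^T$. Each integer from $3$ to $11$ equals $w_2+2w_3$ for some positive integers with $w_1+w_2+w_3=7$. So for $3\leq j\leq9$ there is a positive $3\times3$ matrix $Q_j$ with $Q_jv(n)=v(7n+j)$ for all $n$. Every integer $p\geq10$ has the form $7n+j$ with $1\leq n<p$ and $3\leq j\leq9$. By induction $v(p)=Q_{j_1}\cdots Q_{j_k}v(n)$ with $k\geq1$ and $1\leq n\leq9$. We can therefore take the kit consisting of the $Q_j$, their first rows, and the columns $v(1),\ldots,v(9)$.

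Assuming (Z), $p$ is the upper left entry of a product of matrices $(\begin{smallmatrix}c&1\\1&0\end{smallmatrix})$ with $1\leq c\leq M$. For large $p$ there are at least four factors. Group them into at least two blocks of length two or three, each of which is positive. Then replace the first block by its first row and the last block by its first column.
\end{proof}

\begin{prop}\label{kits}
Let $d\geq2$ and $N\geq1$. There is a kit of width $d$ which produces all subgroups of $\Z[1/N]^d$ of rank $d$, and all non-cyclic torsion-free abelian groups of rank at most $d-1$. When $d=2$, the claim about groups of rank one assumes \textup{(Z)}.
\end{prop}

\begin{proof}
It is enough to treat each rank $r$ separately, and we do so with Lemma \ref{chain}. For $r=1$, take $\mathcal U$ empty and use Lemma \ref{rankone}.

For $r\geq2$, let $J\in SL_r(\Z)$ be positive, for instance a product of all the $t_{ij}$. Let $\mathcal U$ consist of $J$ and the matrices $Jt_{ij}$. These are positive and generate $SL_r(\Z)$, which is transitive on the lines of $\mathbb F_p^r$ for every $p$. If $r<d$, we take the $D_p$ from Lemma \ref{pisot}. If $r=d$ and $G\subset\Z[1/N]^d$, we take $\Lambda_0=G\cap\Z^d$. Only the finitely many primes $p$ dividing $N$ are then needed, and for these we use $D_p=J\operatorname{diag}(p,1,\ldots,1)$.
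\end{proof}

\section{Mixed Substitutions}\label{Section:Mixed}

\subsection{Definitions}

We follow the conventions of \cite{Rust}. Let $\A$ be an alphabet of $d\geq2$ letters. A \emph{substitution} $\phi$ assigns a non-empty word to each letter, and is extended to words and sequences by concatenation. Let $T_\phi$ be the matrix whose $(a,b)$ entry counts the occurrences of $b$ in $\phi(a)$. This is the transpose of the usual substitution matrix, and $T_{\phi\psi}=T_\psi T_\phi$.

Let $F$ be a finite family of substitutions on $\A$, and let $s=(\phi_0,\phi_1,\ldots)$ be a sequence in $F$. We write $T_i=T_{\phi_i}$ and $\phi_{[i,j)}=\phi_i\cdots\phi_{j-1}$. The system $(F,s)$ is \emph{primitive} if for each $i$ there is $j>i$ such that $\phi_{[i,j)}$ has a positive matrix. It is \emph{strongly primitive} if $j-i$ can be chosen bounded.

The \emph{hull} $\Sigma_i\subset\A^\Z$ at level $i$ consists of the sequences each of whose subwords occurs in some $\phi_{[i,j)}(a)$. The words occurring in $\Sigma_i$ are \emph{legal at level $i$}, and the level is $0$ when it is not mentioned. The \emph{tiling space} $\Omega_{F,s}$ is the suspension of the shift $\sigma$ on $\Sigma_0$. The words $\phi_{[0,n)}(a)$ are the \emph{$n$-supertiles}. The system is \emph{linearly repetitive} if there is a constant $C$ such that every legal word of length $Ck$ contains every legal word of length $k$.

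For a primitive system the following facts are standard \cite{BSTY,Rust}. Each $\Sigma_i$ is non-empty and minimal, every word $\phi_{[i,j)}(a)$ is legal at level $i$, and the lengths of these words tend to infinity with $j$. Moreover $\phi_i(\Sigma_{i+1})\subset\Sigma_i$, and each $x\in\Sigma_i$ has a \emph{representation}
$$x=\sigma^k\phi_i(y),\qquad y\in\Sigma_{i+1},\quad 0\leq k<|\phi_i(y_0)|.$$
If the representation is always unique, $\phi_i$ is \emph{recognisable} on $\Sigma_{i+1}$. In that case $(k,y)$ depends continuously on $x$, by compactness. The system is \emph{recognisable} if this holds for all $i$.

All of this also makes sense for substitutions between different alphabets. Since representations exist at every level, a composite $\phi_{[i,j)}$ is recognisable on $\Sigma_j$ if and only if each of its factors is recognisable on the corresponding hull. We will use the following result.

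\begin{thm}[Berth\'e--Steiner--Thuswaldner--Yassawi {\cite[Theorem 3.1]{BSTY}}]\label{bsty}
Let $\phi$ be a substitution on $\A$, and suppose that $|\A|=2$ or that $T_\phi$ is non-singular. Then a non-periodic sequence has at most one representation $\sigma^k\phi(y)$ with $y\in\A^\Z$ and $0\leq k<|\phi(y_0)|$.
\end{thm}

\subsection{Substitutions with Prescribed Matrices}

Let $\A=\{1,\ldots,d\}$ and fix $m$ with $0\leq m\leq(d-1)^2$. If $m\geq1$, choose a set $E$ of $2d-1+m$ two-letter words which contains the $2d$ words
$$11,\ 22,\ \ldots,\ dd,\qquad 12,\ 23,\ \ldots,\ (d-1)d,\ d1.$$
This is possible because $2d-1+m\leq d^2$. If $m=0$, let $E=\A^2$. Seen as a directed graph on $\A$, the set $E$ is strongly connected. So there is a word $u$ which begins with $1$, ends with $d$, and has $E$ as its set of two-letter subwords. For $a\in\A$ put
$$p_a=\begin{cases}a^a(a+1)(a+2)\cdots d&\text{if } m\geq1,\\ 1\,a^a(a+1)(a+2)\cdots d&\text{if } m=0,\end{cases}\qquad q_a=12\cdots a.$$
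The words $p_a$ are distinct and have a common length, which is $d$ or $d+1$.

Let $\ell=|u|+2d+1$, and let $T$ be a $d\times d$ matrix with all entries at least $2\ell+1$. Define a substitution by
\begin{equation}\label{words}
\phi^T(a)=p_a\,u\,1^{n_{a1}}2^{n_{a2}}\cdots d^{n_{ad}}\,q_a,
\end{equation}
where the exponents are chosen so that the matrix of $\phi^T$ is $T$. As $|p_auq_a|\leq\ell$, every $n_{ab}$ exceeds $\ell$.

\begin{prop}\label{build}
Fix $m$, and let $F$ be a finite family of substitutions of the form \eqref{words}. For every $s$, the system $(F,s)$ is strongly primitive, recognisable and linearly repetitive, and the set of legal two-letter words is $E$ at every level. If $m\geq1$, each word $\phi_i(a)$ begins and ends with $a$. If $m=0$, each begins with $1$.
\end{prop}

\begin{proof}
The matrices are positive, and the claims about first and last letters are clear. The two-letter subwords of $\phi^T(a)$ are exactly the elements of $E$. If $m\geq1$, the word straddling the junction in $\phi^T(a)\phi^T(b)$ is $ab$. So by induction no word outside $E$ is ever created.

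Consider a concatenation of words \eqref{words}. Two consecutive blocks $1^{n_{a1}}\cdots d^{n_{ad}}$ are separated by a word $q_ap_bu$. This word has length at most $\ell$, is preceded by $d$ and ends with $d$. So the maximal runs of the letter $1$ of length greater than $\ell$ are exactly the runs $1^{n_{a1}}$. Each begins a fixed distance from the start of its word $\phi^T(a)$. These runs therefore locate the cuts, and the prefix $p_a$ then determines $a$. This proves recognisability.

Linear repetitivity follows by Durand's argument \cite{Durand}. Let $\mu_n$ and $\nu_n$ be the least and greatest lengths of an $n$-supertile, and let $B$ bound the lengths of the words $\phi(a)$, $\phi\in F$. Then $\nu_{n+1}\leq B\nu_n$ and $\nu_n\leq\mu_{n+1}$. A legal word of length $k$, where $\mu_{n-1}<k\leq\mu_n$, lies in $\phi_{[0,n)}(ab)$ for some $ab\in E$. So it lies in every $(n+1)$-supertile, and hence in every legal word of length $2\nu_{n+1}\leq2B^3\mu_{n-1}<2B^3k$.
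\end{proof}

\section{Inverse Limits and Cohomology}\label{Section:Cohomology}

\subsection{The Barge--Diamond Complexes}

Let $(F,s)$ be primitive, and let $E_i$ be the set of two-letter words which are legal at level $i$. The \emph{Barge--Diamond complex} $K_i$ \cite{BD,Rust} is the following directed graph. For each $a\in\A$ it has vertices $a^-,a^+$ and a \emph{tile edge} $e_a$ from $a^-$ to $a^+$. For each $ab\in E_i$ it has a \emph{vertex edge} $e_{ab}$ from $a^+$ to $b^-$. By minimality, $K_i$ is strongly connected. The vertices and vertex edges form a bipartite subgraph $S_i$.

Define $g_i\colon K_{i+1}\to K_i$ as follows. If $\phi_i(a)=a_1\cdots a_k$ and $\phi_i(b)$ begins with $b_1$, then $e_a$ is sent to the path $e_{a_1}e_{a_1a_2}e_{a_2}\cdots e_{a_k}$, and $e_{ab}$ is sent to $e_{a_kb_1}$. Thus $g_i(S_{i+1})\subset S_i$, and $g_i^*$ acts on the relative groups $H^1(K_i,S_i)=\Z^d$ by the matrix $T_i$. Put
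$$\mathcal H=\varinjlim(H^1(K_i),g_i^*),\qquad \mathcal D=\varinjlim(\Z^d,T_i).$$
As in \cite{BD,Rust}, the exact sequences of the pairs $(K_i,S_i)$ give an exact sequence
\begin{equation}\label{exact}
0\to\varinjlim\tilde H^0(S_i)\to\mathcal D\to\mathcal H\to\varinjlim H^1(S_i)\to0.
\end{equation}

For recognisable systems, $\mathcal H$ is identified with $\Hc(\Omega_{F,s})$ in \cite{Rust}. We need a statement which holds without recognisability. Its proof adapts the usual argument that a factor map of minimal systems is injective on cohomology.

\begin{prop}\label{embed}
For any primitive system there is an injective homomorphism $\Hc(\Omega_{F,s})\to\mathcal H$. It is an isomorphism if the system is recognisable.
\end{prop}

\begin{proof}
We use the standard identification of $\Hc(\Omega_{F,s})$ with the quotient of $C(\Sigma_0,\Z)$ by the coboundaries $h\circ\sigma-h$, $h\in C(\Sigma_0,\Z)$ \cite[Chapter IV]{PT}.

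Let $f\in C(\Sigma_0,\Z)$, and choose $R$ such that $f(x)$ depends only on $x_{-R}\cdots x_R$. Then $f$ has a value at each position of a legal word which has at least $R$ letters on either side. Take $n$ so large that the supertiles $w_a=\phi_{[0,n)}(a)$ are longer than $2R+2$, and define a $1$-cochain $c_n$ on $K_n$ as follows. Its value on $e_a$ is the sum of $f$ over the positions of $w_a$ other than the first $R$ and the last $R$. Its value on $e_{ab}$ is the sum of $f$ over the $2R$ positions of $w_aw_b$ nearest to the junction.

By construction $g_n^*c_n=c_{n+1}$. Increasing $R$ by one transfers one term from $e_a$ to all of the edges entering $a^-$, and one term to all of the edges leaving $a^+$. This changes $c_n$ by a coboundary. So we obtain a homomorphism $\Theta\colon C(\Sigma_0,\Z)\to\mathcal H$.

Suppose $f=h\circ\sigma-h$, and take $R$ larger than the radius of $h$. Number the positions of $w_a$ from $0$. The sums telescope, and $c_n$ is the coboundary of the function which assigns to $a^-$ and $a^+$ the values of $h$ at the positions $R$ and $|w_a|-R$ of $w_a$. Hence $\Theta(f)=0$.

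Conversely, if $\Theta(f)=0$ then some $c_n$ is a coboundary, so its sums along paths are bounded. The sums of $f$ along the orbit of a point of $\phi_{[0,n)}(\Sigma_n)$ are then bounded. By the Gottschalk--Hedlund theorem \cite{GH}, $f=h\circ\sigma-h$ for a continuous real function $h$. Modulo $\Z$ this function is invariant, hence constant, so we may take it to be integer-valued. Thus $\Theta$ induces an injection.

Now suppose that the system is recognisable, and let $c$ be a $1$-cochain on $K_j$. Each $x\in\Sigma_0$ has a unique decomposition into $j$-supertiles. Put $f(x)=c(e_a)+c(e_{ab})$ if the origin is the first position of a supertile of type $a$ which is followed by one of type $b$. Put $f(x)=0$ if the origin is not the first position of a supertile. This function is continuous.

For large $n$, consider a closed directed path in $K_n$ spelling a cyclic word $w$. The value of $c_n$ on this path is the sum of $f$ around the cyclic word $\phi_{[0,n)}(w)$. Each term is computed inside a legal word $\phi_{[0,n)}(ab)$, so by uniqueness it is the term given by the decomposition $\phi_{[j,n)}(w)$. Hence $c_n$ and the pullback of $c$ agree on closed directed paths. These generate $H_1(K_n)$, because $K_n$ is strongly connected. So $\Theta(f)$ is the class of $c$.
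\end{proof}

\begin{cor}\label{compute}
Let $(F,s)$ be primitive and recognisable.
\begin{enumerate}
\item[\textup{(i)}] Suppose that for arbitrarily large $i$ there is $j>i$ such that the words $\phi_{[i,j)}(a)$ all have the same first letter, or all have the same last letter. Then $\Hc(\Omega_{F,s})\cong\mathcal D$.
\item[\textup{(ii)}] Suppose that every $S_i$ is the same connected graph, with first Betti number $m$, and that every $g_i$ restricts to an automorphism of this graph. Then $\Hc(\Omega_{F,s})\cong\mathcal D\oplus\Z^m$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i) the image of $S_j$ in $S_i$ is a star, which is contractible. So both outer terms of \eqref{exact} vanish. In case (ii) they are $0$ and $\Z^m$, and the sequence splits.
\end{proof}

\subsection{Restrictions on the Cohomology}

\begin{thm}\label{necessary}
Let $(F,s)$ be a primitive system on $d$ letters, and let $N$ be the product of the non-zero numbers $|\det T_\phi|$, $\phi\in F$. Then $\Hc(\Omega_{F,s})$ is non-zero and embeds in one of the groups \eqref{list}.
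\end{thm}

\begin{proof}
The constant function $1$ is not a coboundary, so the group is non-zero. By Proposition \ref{embed} it remains to embed $\mathcal H$, which is torsion-free because each $H^1(K_i)$ is.

The graph $S_i$ is a subgraph of the complete bipartite graph on $d+d$ vertices, so $H^1(S_i)$ is free of rank at most $(d-1)^2$. Hence $\varinjlim H^1(S_i)$ is torsion-free of rank at most $(d-1)^2$. It is also a quotient of the limit $\varinjlim\Z^{E_i}$ of the cochain groups. This limit is the group of integer-valued functions on $\varprojlim E_i$, a set with at most $d^2$ points, and so it is finitely generated. It follows that $\varinjlim H^1(S_i)\cong\Z^m$ with $m\leq(d-1)^2$. By \eqref{exact}, $\mathcal H\cong G\oplus\Z^m$, where $G$ is a torsion-free quotient of $\mathcal D$.

If $G$ has rank at most $d-1$, it embeds in $\Q^{d-1}$. Otherwise $G\cong\mathcal D$ has rank $d$, so $T_i$ is non-singular for all $i\geq i_0$, say. In that case
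$$G\cong\bigcup_{j\geq i_0}(T_j\cdots T_{i_0})^{-1}\Z^d\subset\Z[1/N]^d.\qedhere$$
\end{proof}

In particular, the dependence of $F$ on $N$ in Theorem \ref{Universal} cannot be removed.

\section{Realisation of the Cohomology Groups}\label{Section:Realisation}

\subsection{Groups of Rank One on Two Letters}

We first treat, without (Z), the one case for which Proposition \ref{kits} needs it. Consider the following substitutions on $\{1,2\}$, of which $\tau$ is the Thue--Morse substitution:
$$\tau\colon\begin{cases}1\mapsto12\\2\mapsto21\end{cases}\quad
\rho\colon\begin{cases}1\mapsto1\\2\mapsto21\end{cases}\quad
\psi\colon\begin{cases}1\mapsto122\\2\mapsto221\end{cases}\quad
\delta_1\colon\begin{cases}1\mapsto121\\2\mapsto2\end{cases}\quad
\delta_2\colon\begin{cases}1\mapsto1\\2\mapsto212.\end{cases}$$

\begin{prop}\label{two}
Let $G$ be a non-cyclic subgroup of $\Q$. There is a primitive recognisable system over $\{\tau,\rho\}$ with first cohomology $G$, and one over $\{\tau,\psi,\delta_1,\delta_2\}$ with first cohomology $G\oplus\Z$.
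\end{prop}

\begin{proof}
Let $s$ be any sequence of these five substitutions in which $\tau$ or $\psi$ occurs infinitely often. Then $s$ is primitive. Both $12$ and $21$ are legal at every level. Applying $\tau$ or $\psi$ to them shows that $E_j=\{11,12,21,22\}$ whenever $\phi_j\in\{\tau,\psi\}$.

All five substitutions preserve first letters. So for such $j>i$, the word $\phi_{[i,j)}(2)$ can be followed in $\Sigma_i$ by either letter. These words are arbitrarily long, so the minimal subshift $\Sigma_i$ is not periodic. By Theorem \ref{bsty}, $s$ is recognisable.

By Lemma \ref{chain}, $G\cong\varinjlim(\Z,p_k)$ for a sequence of primes $p_k$. Let $v=(1,1)^T$. Then $T_\tau=v(1,1)$ and $(1,1)T_\rho^nv=n+2$. So the sequence
$$s=\tau\rho^{n_0}\tau\rho^{n_1}\cdots,\qquad n_k=p_{2k}p_{2k+1}-2\geq2,$$
has $\mathcal D\cong G$. Both images of $\rho$ end with $1$, so Corollary \ref{compute}(i) gives the first claim.

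For the second claim, note that $T_\psi=v(1,2)$ and
$$(n,n+1)T_{\delta_1}=(2n,2n+1),\qquad(n,n+1)T_{\delta_2}=(2n+1,2n+2).$$
So for each $n\geq1$, a suitable word in $\delta_1,\delta_2$ followed by $\psi$ has matrix $v(n,n+1)$. This matrix maps $\Z^2$ into $\Z v$ and multiplies $v$ by $2n+1$. Likewise $T_\tau$ maps $\Z^2$ into $\Z v$ and multiplies $v$ by $2$. Using one such block for each $p_k$ gives $\mathcal D\cong G$.

Each of $\tau,\psi,\delta_1,\delta_2$ acts bijectively on first letters and on last letters, so $g_i$ is injective on vertex edges. Hence every $E_i$ has four elements, every $S_i$ is a circle, and $g_i$ restricts to an automorphism of it. Corollary \ref{compute}(ii) applies with $m=1$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{Universal}]
Let $H$ be a non-cyclic subgroup of one of the groups \eqref{list}. Its projection to $\Z^{(d-1)^2}$ is free. So $H\cong G\oplus\Z^m$, where $m\leq(d-1)^2$ and $G$ is a subgroup of $\Q^{d-1}$ or of $\Z[1/N]^d$. If $G$ is cyclic or zero, then $H\cong\Z^n$ with $2\leq n\leq(d-1)^2+1$, and we write $H\cong\Z^2\oplus\Z^{n-2}$ instead. We may therefore assume that $G$ is non-cyclic, and that either its rank is at most $d-1$, or it has rank $d$ and lies in $\Z[1/N]^d$.

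For each $m$, apply Lemma \ref{pad} with $L=2\ell+1$ to the kit of Proposition \ref{kits}, and form the corresponding substitutions \eqref{words}. Let $F$ be the union of these finite families over all $m$. It depends only on $d$ and $N$.

For the given $G$ and $m$, there is a sequence $s$ in the $m$th family with $\mathcal D\cong G$. By Proposition \ref{build} it is strongly primitive, recognisable and linearly repetitive. If $m=0$, Corollary \ref{compute}(i) gives $\Hc(\Omega_{F,s})\cong G$. Suppose $m\geq1$. Then every $S_i$ is the bipartite graph with edge set $E$, and $g_i$ is the identity on it. This graph contains a cycle through all $2d$ vertices, so it is connected, and its first Betti number is $|E|-2d+1=m$. Corollary \ref{compute}(ii) gives $\Hc(\Omega_{F,s})\cong G\oplus\Z^m$.

We have used (Z) only when $d=2$ and $G$ has rank one, in which case $m\in\{0,1\}$. Without (Z), we cover this case by adding to $F$ the five substitutions of Proposition \ref{two}.
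\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Necessity is Theorem \ref{necessary}. The non-cyclic groups are realised by Theorem \ref{Universal}. The group $\Z$ is realised by the substitution which sends every letter to $12\cdots d$, whose tiling space is a circle.
\end{proof}

\begin{cor}\label{letters}
Let $H$ be a torsion-free abelian group of finite rank $n\geq1$. Write $H\cong H_0\oplus\Z^m$ with $\operatorname{Hom}(H_0,\Z)=0$, and let $n_0$ be the rank of $H_0$. Then $H$ is the first cohomology of a primitive system on $d\geq2$ letters if and only if one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $n_0\leq d-1$ and $n\leq d^2-d$;
\item[\textup{(ii)}] $n_0\leq d$, $n\leq d^2-d+1$, and $H$ embeds in $\Z[1/N]^n$ for some $N$.
\end{enumerate}
\end{cor}

\begin{proof}
An embedding of $H$ in one of the groups \eqref{list} must send $H_0$ into the first summand, which gives (i) or (ii) respectively. Conversely, place $H_0$ in the first summand, together with as many copies of $\Z$ as the rank of that summand allows. The remaining copies fit into $\Z^{(d-1)^2}$.
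\end{proof}

So a group which attains the G\"ahler--Maloney bound $d^2-d+1$ involves only finitely many primes in its denominators, and for all other groups the sharp bound is $d^2-d$.

\subsection{A Universal Pair of Substitutions}

\begin{proof}[Proof of Theorem \ref{Pair}]
For $r=1$ we take the pair $\{\tau,\rho\}$ of Proposition \ref{two}. Let $r\geq2$, and put $\A=\{0,1,\ldots,r\}$ and $\B=\{1,\ldots,r\}$. Let $\kappa\colon\A\to\B$ send $0$ to $2$ and fix the other letters. We will define a substitution $\eta$ from $\B$ to words over $\A$ and a substitution $\alpha$ on $\A$, and take $F=\{\alpha,\beta\}$ with $\beta=\eta\kappa$. Put
$$\gamma_n=\kappa\alpha^n\eta,\qquad C_n=T_{\gamma_n},$$
so that $\gamma_n$ is a substitution on $\B$. We will arrange the following, for a certain index $q\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Every prime is of the form $|\det C_n|$.
\item[(b)] $C_0$ and $C_q$ are unimodular, and generate a group which is transitive on the lines of $\mathbb F_p^r$ for every prime $p$.
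\item[(c)] Some power $\gamma_q^h$ has a positive matrix, and all of its images end with the same letter.
\end{enumerate}

\emph{The case $r\geq3$.} Let $\pi$ be the cyclic permutation $k\mapsto k-1$ of $\B$, with $\pi(1)=r$. Set
$$\alpha(0)=01,\quad\alpha(k)=\pi(k)\ \ (k\geq1),\qquad\eta(1)=10,\quad\eta(k)=k\ \ (k\geq2),$$
and $q=1$. Then $\gamma_n(k)=\pi^n(k)$ for $k\geq2$, while
$$\gamma_n(1)=\pi^n(1)\;2\;\pi^0(1)\pi^1(1)\cdots\pi^{n-1}(1).$$
For $n=r(p-1)$, the substitution $\gamma_n$ fixes each letter $k\geq2$, and $\gamma_n(1)$ contains the letter $1$ exactly $p$ times. So $\det C_n=p$, which proves (a).

Let $P$ be the matrix of the substitution $\pi$. Then $C_0=t_{12}$ and $C_1=t_{12}t_{13}P$, and $Pt_{ij}P^{-1}=t_{i+1,j+1}$ with indices modulo $r$. The group generated by $C_0$ and $C_1$ contains $t_{13}P$. It therefore contains $(t_{13}P)t_{12}(t_{13}P)^{-1}=t_{23}$, then the commutator $[t_{12},t_{23}]=t_{13}$, and then $P$. So it contains every $t_{i,i+1}$, and by taking commutators it contains all of $SL_r(\Z)$. This proves (b).

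Finally, $\gamma_1(1)=r21$ and $\gamma_1(k)=k-1$ for $k\geq2$. The graph of $C_1$ has a cycle through all of the letters and a loop, so $C_1$ is primitive. All images of $\gamma_1^h$ end with $1$ when $h\geq r-1$. This proves (c).

\emph{The case $r=2$.} Set
$$\alpha(0)=01,\quad\alpha(1)=1,\quad\alpha(2)=2,\qquad\eta(1)=0,\quad\eta(2)=21,$$
and $q=2$. Then $\gamma_n(1)=2\,1^n$ and $\gamma_n(2)=21$, so $C_n=(\begin{smallmatrix}n&1\\1&1\end{smallmatrix})$ has determinant $n-1$. This gives (a), and (c) holds with $h=1$.

The powers of $C_0$ take $(1,0)^T$ to $(0,1)^T$, $(1,1)^T$ and $(1,2)^T$, so they are transitive on lines modulo $2$ and modulo $3$. We also have
$$C_0^2C_2C_0^{-2}C_2^{-1}=-\left(I+6\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\right).$$
Modulo a prime $p\geq5$, this matrix fixes the line through $(1,1)^T$ and permutes the other $p$ lines cyclically. As $C_0$ moves the fixed line, (b) follows.

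\emph{The directive sequence.} Let $G$ be torsion-free of rank $r$. By (a), (b) and Lemma \ref{chain}, $G\cong\varinjlim(\Z^r,C_{n_k})$ for a sequence of non-singular matrices $C_{n_k}$ in which the block $C_q^h$ occurs infinitely often. Take
$$s=\beta\alpha^{n_0}\beta\alpha^{n_1}\cdots,\qquad\text{which regroups as }\ \eta\,\gamma_{n_0}\gamma_{n_1}\cdots.$$
Then $\mathcal D\cong G$. The substitution $\eta\gamma_q^h\kappa$ occurs infinitely often as a block of $s$. By (c), its matrix is positive and its images have a common last letter. Every letter of $\A$ occurs in an image of $\alpha$ and in an image of $\beta$, so $s$ is primitive. The sequence $(\gamma_{n_k})$ is primitive for the same reason. Once $s$ is known to be recognisable, Corollary \ref{compute}(i) will give $\Hc(\Omega_{F,s})\cong G$.

Suppose that the hull of $(\gamma_{n_k},\gamma_{n_{k+1}},\ldots)$ were periodic, with least period $t$. By (c), for large $j$ the words $w_b=\gamma_{n_k}\cdots\gamma_{n_j}(b)$, $b\in\B$, share a suffix of length $t$. In a decomposition of the periodic sequence into these words, all cuts would then be congruent modulo $t$. So each $w_b$ would consist of whole periods, and $C_{n_j}\cdots C_{n_k}$ would have rank one. This is impossible, because that matrix is non-singular and $r\geq2$.

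So these hulls are not periodic, and each $\gamma_{n_k}$ is recognisable on its hull by Theorem \ref{bsty}. The same is then true of its factors $\kappa$, $\alpha$ and $\eta$. The initial $\eta$ is recognisable because each letter of $\A$ occurs exactly once among its images. Hence $s$ is recognisable.
\end{proof}

We close with two questions. The families in Theorem \ref{Universal} are large, and we do not know how small they can be made while keeping linear repetitivity. Also, in the linearly repetitive case on two letters, the matrices of Lemma \ref{rankone} are not required to be unimodular, so the full strength of (Z) may not be needed. Is there an elementary construction of a kit of width two which produces every prime?

\begin{thebibliography}{99}

\bibitem{BD} M.~Barge and B.~Diamond, \emph{Cohomology in one-dimensional substitution tiling spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2183--2191.

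\bibitem{BSTY} V.~Berth\'e, W.~Steiner, J.~M.~Thuswaldner and R.~Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2896--2931.

\bibitem{CD} P.~Cecchi Bernales and S.~Donoso, \emph{Strong orbit equivalence and superlinear complexity}, arXiv:2009.13654.

\bibitem{Durand} F.~Durand, \emph{Corrigendum and addendum to `Linearly recurrent subshifts have a finite number of non-periodic factors'}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 663--669.

\bibitem{GM} F.~G\"ahler and G.~R.~Maloney, \emph{Cohomology of one-dimensional mixed substitution tiling spaces}, Topology Appl. \textbf{160} (2013), 703--719.

\bibitem{GR} K.~R.~Goodearl and T.~B.~Rushing, \emph{Direct limit groups and the Keesling--Marde\v{s}i\'c shape fibration}, Pacific J. Math. \textbf{86} (1980), 471--476.

\bibitem{GH} W.~H.~Gottschalk and G.~A.~Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. 36, 1955.

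\bibitem{Handelman} D.~Handelman, \emph{Equal column sum and equal row sum dimension group realizations}, arXiv:1301.2799.

\bibitem{HPS} R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{PT} W.~Parry and S.~Tuncel, \emph{Classification Problems in Ergodic Theory}, London Math. Soc. Lecture Note Ser. 67, Cambridge University Press, 1982.

\bibitem{Rust} D.~Rust, \emph{An uncountable set of tiling spaces with distinct cohomology}, Topology Appl. \textbf{205} (2016), 58--81; arXiv:1411.4991.

\bibitem{Shkredov} I.~D.~Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

\bibitem{Sugisaki} F.~Sugisaki, \emph{On the subshift within a strong orbit equivalence class for minimal homeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 285--303.

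\bibitem{Zhang} X.~Zhang, \emph{Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\end{thebibliography}

\end{document}
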